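# Simple Lie double algebras: analogues of the theorems of Kaplansky and Cartan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple Lie double algebras, of any dimension over an algebraically closed field $k$, that satisfy a polynomial identity. They are exactly the nonzero $k[t]$-submodules of $k(t)$ with the divided difference bracket. We also classify the simple Lie double algebras with a proper subalgebra of finite codimension. In characteristic zero, either condition singles out one simple linearly compact Lie double algebra, namely $k[[t]]$. Finally, we construct an infinite series of simple algebras satisfying neither condition.

## 1. Introduction

The field $k$ is algebraically closed, of arbitrary characteristic unless stated otherwise. A *Lie double algebra* [2, 11, 12] is a vector space $V$ with an operator $r$ on $V\otimes V$ such that
$$r_{21}=-r_{12},\qquad r_{12}r_{23}=r_{23}r_{13}+r_{13}r_{12}.\tag{1}$$
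A subspace $U$ is a *subalgebra* if $r(U\otimes U)\subset U\otimes U$, and an *ideal* if $r(U\otimes V)\subset U\otimes V+V\otimes U$. The algebra is *simple* if $r\ne0$ and it has no nonzero proper ideal. We write $P$ for the flip of tensor factors.

The divided difference operator
$$\partial g=\frac{g(t_1,t_2)-g(t_2,t_1)}{t_1-t_2}$$
satisfies (1); see, for example, [3, 5]. It makes every nonzero $k[t]$-submodule $M\subset k(t)$ into a Lie double algebra $\Delta(M)$. Indeed, $M$ is a directed union of modules $k[t]h$, and $\partial$ commutes with multiplication by $h\otimes h$.

### Previous results

Goncharov and Kolesnikov [4], solving a problem of Kac, proved that there are no simple finite-dimensional Lie double algebras. Gubarev proved that $\Delta(k[t])$ is simple [5], and in 2026 that $\Delta(k[t,t^{-1}])$ is simple [6]. According to [7], these were the only known examples. To my knowledge, no classification theorem was known in infinite dimension.

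### New results

A double bracket amounts to a family of ordinary products
$$a\circ_\xi b=(\xi\otimes1)\,r(a\otimes b),\qquad \xi\in V^*.$$
A *monomial* of degree $n$ is a bracketed product of $n$ distinct vector variables, whose $n-1$ multiplication signs carry distinct covector variables. An *identity* of degree $n$ is a nonzero formal linear combination of monomials in $a_1,\dots,a_n,\xi_1,\dots,\xi_{n-1}$ that vanishes for all values of the variables.

Equivalently, by Lemmas 2 and 3, an identity is a multilinear relation among tree-shaped compositions of the double bracket that does not hold in all Lie double algebras. Every algebra of finite dimension $d$ has an identity, since for large $n$ there are more than $d^{2n}$ monomials.

**Theorem A.** *For a simple Lie double algebra $V$, the following are equivalent:*

1. *$V$ satisfies an identity;*
2. *$r(a\otimes a)=0$ for all $a\in V$;*
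3. *$V\cong\Delta(M)$ for a nonzero $k[t]$-submodule $M\subset k(t)$.*

*Every $\Delta(M)$ is simple. Moreover, $\Delta(M)\cong\Delta(N)$ if and only if $N=\{h(t)g(t+c):g\in M\}$ for some $h\in k(t)^\times$ and $c\in k$.*

This is an analogue of Kaplansky's theorem on primitive PI-algebras [8]. It assumes nothing about the form of the identity, and nothing about grading, growth or dimension. For comparison, Razmyslov's classification [10] of simple Lie algebras concerns one specific identity.

The next two theorems are analogues of Cartan's classification [1].

**Theorem B.** *A simple Lie double algebra has a proper subalgebra of finite codimension if and only if it is isomorphic to $\Delta(M)$ with $M\neq k(t)$.*

A *linearly compact* Lie double algebra is a space $L=V^*$ with a continuous solution of (1) on $L\widehat\otimes L=(V\otimes V)^*$. In this setting, ideals and subalgebras are closed, functionals and operators are continuous, and tensor products are completed. Algebras without topology are called *discrete*.

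**Theorem C.** *Let $\operatorname{char}k=0$. For a simple linearly compact Lie double algebra $L$, the following are equivalent:*

1. *$L$ satisfies an identity;*
2. *$L$ has a proper open subalgebra;*
3. *$L\cong(k[[t]],\partial)$.*

The hypotheses of these classifications cannot be dropped.

**Theorem D.** *There are pairwise non-isomorphic simple graded Lie double algebras $K_d$, $d\ge1$, with $K_1\cong\Delta(k[t])$. Their completions $\widehat K_d$ are pairwise non-isomorphic simple linearly compact algebras. For $d\ge2$, neither $K_d$ nor $\widehat K_d$ has an identity or a proper subalgebra of finite codimension.*

The main step is to show that an identity forces the existence of two commuting operators $X,Y$ that behave as spectral parameters for $r$. We then show that they differ by a constant and give the variable $t$. The operator $X$ comes from inverting a Rota–Baxter operator. For $\Delta(k[t])$, Gubarev observed that this inverse is a commutator with $t$ [5, Remark 5].

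## 2. Preliminaries

The letter $V$ denotes a discrete algebra, and $A$ denotes an algebra of either kind.

Transposition preserves (1), so the linearly compact algebras are the duals of the discrete ones. A subspace $I\subset V^*$ is an ideal exactly when $I^\perp\subset V$ is a subalgebra.

The *opposite* bracket $Pr$ also satisfies (1), as noted in [4]. Its products are $(a,b)\mapsto-b\circ_\xi a$. It has the same ideals and subalgebras as $r$, and it has an identity if and only if $r$ does.

### Multiplication operators

Let $F$ be the ideal of finite rank operators on $A$. It is spanned by the operators $a\otimes\xi:b\mapsto\xi(b)a$. Following [4, 5], define $R:F\to\operatorname{End}A$ by
$$R(a\otimes\xi)b=a\circ_\xi b.$$
Let $R'$ be the corresponding map for $Pr$. Pairing (1) with functionals gives, for $u,v\in F$,
$$\operatorname{tr}(R(u)v)=-\operatorname{tr}(uR(v)),\qquad R(u)R(v)=R\big(R(u)v+uR(v)\big).\tag{2}$$
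The definitions also give the equality of functionals
$$\eta R(a\otimes\xi)=\xi R'(a\otimes\eta).\tag{3}$$
By (2), $B=R(F)$ and $B'=R'(F)$ are associative algebras. Put $B^+=k+B$ and $B'^+=k+B'$.

Call a discrete algebra $V$ *irreducible* if $r\neq 0$ and $V$ is a simple module over both $B$ and $B'$. Parts (a) and (c) of the next lemma are the argument of [4].

**Lemma 1.** *Let $V\neq0$ be discrete.*

*(a) $1\notin B$.*

*(b) $[B,B']\subset F$.*

*(c) If $V$ or $V^*$ is simple, then $V$ is irreducible. Irreducible algebras are infinite-dimensional.*

*Proof.* (a) If $R(u)=1$, then (2) gives $1=R(u)^2=2R(u)=2$.

(b) By (2),
$$b\circ_\eta(a\circ_\xi c)-(b\circ_\eta a)\circ_\xi c=b\circ_{\eta R(a\otimes\xi)}c.$$
As $a$ varies, the right side stays in the finite-dimensional span of the second tensor factors of $r(b\otimes c)$.

(c) A $B$-stable subspace $U$ satisfies $r(V\otimes U)\subset V\otimes U$, and hence $r(U\otimes V)\subset U\otimes V$. It is therefore both an ideal and a subalgebra. The same holds for $B'$. In finite dimension, Burnside's theorem would contradict (a). ∎

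For irreducible $V$, let $E=\operatorname{End}_B V$. This is a division algebra, and $B$ is dense in $\operatorname{End}_E V$ by the Jacobson density theorem.

By (2), $R(u)=0$ implies $\operatorname{tr}(Bu)=0$. Hence, **if $E=k$, then $R$ is injective**, and
$$\mathbf d:B^+\to F,\qquad \mathbf d(R(u))=u,\quad \mathbf d(1)=0,\tag{4}$$
is a well-defined derivation.

### Monomials as operators

Let $\beta$ be a bracketing of $a_1\circ_{\xi_1}a_2\circ_{\xi_2}\cdots\circ_{\xi_{n-1}}a_n$. Its value is
$$(\xi_1\otimes\dots\otimes\xi_{n-1}\otimes1)\,r_\beta(a_1\otimes\dots\otimes a_n),$$
where $r_\beta$ is defined recursively. For one letter, $r_\beta=1$. If $\beta=\beta'\beta''$ and $\beta'$ has $m$ letters, then $r_\beta=r_{mn}r_{\beta'}r_{\beta''}$.

Thus $r_\beta$ is a product of the operators $r_{i,\pi_\beta(i)}$ for $i<n$. Here $\pi_\beta(i)>i$ is the index of the last letter in the right factor of $\circ_{\xi_i}$. The function $\pi_\beta$ determines $\beta$, because $m$ is the least $i$ with $\pi_\beta(i)=n$.

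Replacing $r$ by $P$ gives the associative products $a\circ_\xi b=\xi(b)a$. So this replacement turns every $r_\beta$ into the same $n$-cycle $\gamma$.

An identity of degree $n$ is the same as a nontrivial operator relation
$$\sum c_{\tau,\beta,\sigma}\,\tau r_\beta\sigma=0\quad\text{on }A^{\otimes n},\qquad \tau\in S_{n-1},\ \sigma\in S_n.\tag{5}$$
We will use the following fact:
$$\text{the pair }(\tau\sigma,\ \tau\gamma\sigma)\text{ determines }\tau\text{ and }\sigma.\tag{6}$$
Indeed, the pair determines $\tau\gamma\tau^{-1}$, and no nontrivial element of the centralizer of $\gamma$ fixes $n$.

**Lemma 2.** *Let $W$ be a vector space of dimension at least $n$ over any field $K$. The Lie double algebra $K[t]\otimes W$ with bracket $\partial\otimes P$ has no identity of degree $n$.*

*Proof.* This bracket is the opposite of $\partial\otimes1$, so it satisfies (1). Write $\partial_{ij}=(t_i-t_j)^{-1}(1-s_{ij})$, where $s_{ij}$ interchanges the variables.

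Expand (5) as a combination, with coefficients in $K(t_1,\dots,t_n)$, of pairs of permutations. The first permutation acts on the variables and the second on $W^{\otimes n}$. These pairs are linearly independent, by Dedekind's lemma and the assumption $\dim W\geq n$.

The term $\tau r_\beta\sigma$ contributes pairs $(\tau\alpha\sigma,\tau\gamma\sigma)$, where $\alpha$ is a subproduct of the $n-1$ transpositions forming $\gamma$. If this subproduct is nonempty, then $\gamma\alpha^{-1}$ is a product of at most $n-2$ transpositions, so it is not an $n$-cycle. By (6), the coefficient of $(\tau\sigma,\tau\gamma\sigma)$ therefore gives
$$\sum_\beta c_{\tau,\beta,\sigma}\prod_{i<n}\frac1{t_i-t_{\pi_\beta(i)}}=0.$$

The products attached to distinct functions $\pi$ with $\pi(i)>i$ are linearly independent. This follows by induction, since the functions $(t_1-t_j)^{-1}$ are independent over $K(t_2,\dots,t_n)$. Hence all coefficients vanish. ∎

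A *tree operation* is a product, in any order, of the $r_{ij}$ over the edges of a tree on $\{1,\dots,n\}$, composed with a permutation.

**Lemma 3.** *Every tree operation is a linear combination of the operators $\tau r_\beta\sigma$, with coefficients independent of $A$. Consequently, if $V^*$ has an identity, then so does $V$.*

*Proof.* Move the permutation to the inputs and relabel them. Pair the first $n-1$ outputs with $\xi_1,\dots,\xi_{n-1}$, and put $u_j=a_j\otimes\xi_j$. Eliminate the leaves other than $n$ one at a time. The result is $wa_n$, where $w$ is a product of nested expressions $R(w'u_jw'')$, and $w',w''$ are possibly empty products of such expressions.

Call an expression *left* if all the $w''$ in it are empty. A product of left expressions, applied to $a_n$, is a monomial. So it suffices to expand $R(w'u_jw'')$ in such products when $w',w''$ are already such products. This follows by induction on the number of factors of $w''$, using (2) in the form
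$$R\big(vR(w_1u_l)\big)=R(v)R(w_1u_l)-R\big(R(v)w_1u_l\big).$$

Now let $f$ be an identity of $V^*$. Its transpose is a combination of tree operations that vanishes on $V$. Rewrite it in the form (5). If all the coefficients were zero, the transpose of $f$ would vanish on every linearly compact algebra. Then $f$ would vanish on every discrete algebra, contrary to Lemma 2. ∎

## 3. Identities force finite rank operators

**Proposition 4.** *Let $V$ be irreducible, with $E=k$ and $B\cap F=0$. Then $V$ has no identity.*

We assume these hypotheses throughout this section. The first lemma separates left multiplications from right multiplications. Its proof adapts an argument of Martindale [9].

**Lemma 5.** *There is a linear form $\varphi$ on $B'^+$, with $\varphi(1)=1$, such that for $b_i\in B^+$ and $z_i\in B'^+$,*
$$\sum b_iz_i\in F\quad\Longrightarrow\quad\sum\varphi(z_i)b_i=0.$$

*Proof.* For $z\in B'^+$, the set $I_z=\{b\in B^+:bz\in F\}$ is a two-sided ideal, by Lemma 1(b). The algebra $B^+$ is primitive, hence prime. Therefore $J=\{z:I_z\neq0\}$ is a subspace.

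If $0\ne b\in B^+\cap F$, then $0\ne Bb\subset B\cap F$, which is impossible. So $1\notin J$. Choose $\varphi$ with $\varphi(J)=0$ and $\varphi(1)=1$.

It suffices to show that $\sum b_iz_i\in F$ implies $\sum b_i\otimes z_i\in B^+\otimes J$. Suppose not. Rewrite the tensor using elements of $J$ and elements that are linearly independent modulo $J$. By primeness, left multiplication by a suitable element of a finite intersection of nonzero ideals $I_z$ sends the terms of the first kind into $F$ and keeps some other coefficient nonzero.

We obtain a relation $\sum_{i=1}^m b_iz_i\in F$ with $b_1\ne0$ and with the $z_i$ independent modulo $J$. Take one with $m$ minimal. For $c\in B^+$, Lemma 1(b) gives
$$\sum_{i\ge2}(b_1cb_i-b_icb_1)z_i\in F.$$
By minimality, $b_1cb_i=b_icb_1$ for all $c$ and $i$.

Choose $v$ with $b_1v\ne0$. If $b_iv\notin kb_1v$, density provides $c$ with $cb_1v=0$ and $cb_iv=v$, a contradiction. So $b_iv=\lambda_ib_1v$ with $\lambda_i\in k$. Then $(b_i-\lambda_ib_1)B^+b_1v=0$, which gives $b_i=\lambda_ib_1$. Hence $\sum\lambda_iz_i\in J$ with $\lambda_1=1$, a contradiction. ∎

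*Proof of Proposition 4.* We prove a stronger statement.

**Claim.** *Fix a finite set of variables. Suppose that $\sum_m\lambda_m m=0$ identically on $V$. Here $m$ runs over the monomials in subsets of the variables, and $\lambda_m$ is a scalar function depending only on the variables absent from $m$. Then all $\lambda_m$ vanish.*

Take a counterexample in which $N=\max\{\deg m:\lambda_m\ne0\}$ is minimal. Choose $m$ of degree $N$ with $\lambda_m\neq0$, and let $a$ be its last letter.

If $N=1$, fix the other variables so that $\lambda_a\ne0$. Every value of $a$ then lies in one finite-dimensional space, contrary to Lemma 1(c). Hence $N\ge2$.

A *word* is a formal product
$$w=R(q_1\otimes\xi_1)\cdots R(q_l\otimes\xi_l),$$
where the $q_i$ are monomials and no variable is repeated. Its *length* is $l$, its *degree* is $\sum\deg q_i$, and its *labels* are $\xi_1,\dots,\xi_l$. Write $w_{<i}$ and $w_{>i}$ for the products of the factors before and after the $i$th.

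*Step 1: vary $a$.* Fix all other variables. The terms whose monomials do not contain $a$ stay in a finite-dimensional space. A monomial $m$ containing $a$, viewed as an operator applied to $a$, is a product of left and right multiplications. Modulo $F$ it equals $w_mz_m$, where $w_m$ is the word formed by the left multiplications and $z_m\in B'^+$ is the product of the right ones.

Thus $\sum\lambda_mw_mz_m\in F$. Applying Lemma 5 and collecting equal words, we get
$$\sum_w\mu_w w=0.\tag{7}$$
Each function $\mu_w$ is independent of $a$ and of the variables in $w$. Only words of degree at most $N-1$ occur. In degree $N-1$ we have $\mu_w=\lambda_{w(a)}$.

Among the words of degree $N-1$ with $\mu_w\neq0$, choose one of maximal length, and write it as
$$w^0=R(q\otimes\xi)\,w^1.$$

*Step 2: vary $\xi$.* Apply the derivation (4) to (7), using
$$\mathbf d(w)=\sum_i p_i\otimes\xi_iw_{>i},\qquad p_i=w_{<i}(q_i).$$
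Fix all variables except $\xi$. Any monomial containing $\xi$ now takes values in a finite-dimensional space, because $b\circ_\xi c$ does so for fixed $b,c$. Consequently, if $\xi$ is not a label of $w$, all the covectors $\xi_iw_{>i}$ stay in a finite-dimensional space.

Suppose instead that $\xi$ is the $j$th label of $w$. For $i>j$, the covector $\xi_iw_{>i}$ is fixed. For $i\le j$, it has the form $\xi z_iw_{>j}$. Here $z_j=1$, and for $i<j$ formula (3) gives
$$z_i=R'(q_j\otimes\eta_i),\qquad \eta_i=\xi_iR(q_{i+1}\otimes\xi_{i+1})\cdots R(q_{j-1}\otimes\xi_{j-1}).$$
So there is a finite-dimensional space $S\subset V^*$ such that, for every $\xi$,
$$\sum\mu_w\,p_i\otimes\xi z_iw_{>j}\in V\otimes S.$$
The sum runs over the words having $\xi$ as a label, in position $j=j(w)$, and over $i\le j$. None of $\mu_w,p_i,z_i,w_{>j}$ depends on $\xi$.

For each $\zeta\in V^*$, the operator $\sum\mu_w\zeta(p_i)z_iw_{>j}$ therefore has finite rank. Lemmas 1(b) and 5 give $\sum\mu_w\varphi(z_i)\zeta(p_i)w_{>j}=0$. Collecting equal formal pairs $(p_i,w_{>j})$, we obtain
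$$\sum_{p,w}\nu_{p,w}\,\zeta(p)\,w=0.\tag{8}$$
Here $\deg p+\deg w\le N-1$, the variables of $p$ and $w$ are disjoint, and $\nu_{p,w}$ is independent of these variables and of $a$.

We check that $\nu_{q,w^1}=\mu_{w^0}$. A term with $i<j$ omits $q_j$, so its total degree is less than $N-1$. A term with $i=j$ that contributes to $(q,w^1)$ comes from a word of degree $N-1$ and length $j+\operatorname{length}(w^1)$. Maximality of the length forces $j=1$, so this word is $w^0$. In particular, $\nu_{q,w^1}\neq0$.

*Step 3: use minimality.* Fix $\zeta$ and apply (8) to $a$. This is a relation as in the Claim, of degree at most $N-1$. Hence $\sum_p\nu_{p,w^1}\zeta(p)=0$. Since $\zeta$ is arbitrary, $\sum_p\nu_{p,w^1}p=0$. This is another relation as in the Claim, of degree at most $N-1$. So $\nu_{q,w^1}=0$, a contradiction. ∎

## 4. Spectral operators

For an operator $X$, write $X_i$ for its action on the $i$th tensor factor. A nonscalar $X$ is *spectral of type* $\varepsilon\in\{0,1\}$ if
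$$[X,R(u)]=\varepsilon u\quad(u\in F),\qquad\text{equivalently}\qquad X_2r-rX_2=\varepsilon P.$$
A *spectral pair* of type $(\varepsilon,\delta)$ consists of an operator $X$ that is spectral of type $\varepsilon$ for $r$, and an operator $Y$ that is spectral of type $\delta$ for $Pr$. By skew-symmetry,
$$\begin{aligned}X_1r-rX_1&=-\varepsilon P,&\qquad X_2r-rX_2&=\varepsilon P,\\ Y_1r-rY_2&=\delta,& Y_2r-rY_1&=-\delta.\end{aligned}\tag{9}$$

We may add constants to $X$ and $Y$. Passing to the opposite bracket interchanges their roles. A spectral pair $(X,Y)$ on $V$ gives the spectral pair $(-X^*,Y^*)$, of the same type, on $V^*$.

On an irreducible $V$, the spectral operators of type $0$ are the elements of $E\setminus k$. Since $k$ is algebraically closed, every nonzero polynomial in such an operator is invertible.

**Lemma 6.** *If $V$ is irreducible and $B\cap F\ne0$, then $V$ has a spectral operator of type $1$.*

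*Proof.* The division algebra $E$ preserves the finite-dimensional image of a nonzero element of $B\cap F$. Hence $E=k$.

By density, $B$ contains a rank one operator, so $V\otimes\xi\subset B$ for some $\xi\ne0$. Choose $v$ with $\xi(v)=1$, and put $Xa=\mathbf d(a\otimes\xi)v$. For $b\in B$,
$$Xba=\mathbf d\big(b(a\otimes\xi)\big)v=\mathbf d(b)a+bXa.$$
Thus $[X,b]=\mathbf d(b)$. ∎

Given a spectral pair, put
$$x=X_1-X_2,\qquad y=Y_1-Y_2,\qquad \rho=xy\,r+\varepsilon yP-\delta x.$$

**Lemma 7.** *Let $(X,Y)$ be a spectral pair on an irreducible algebra or its dual.*

*(a) $XY=YX$.*

*(b) $rg=gr+\varepsilon(\partial g)P$ for all $g\in k[X_1,X_2]$.*

*(c) For $c\in k$ and $m\geq1$, the kernels of $(X-c)^m$ and $(Y-c)^m$ are ideals, and their images are subalgebras.*

*(d) $\rho X_i=X_i\rho$, $\rho Y_1=Y_2\rho$ and $\rho Y_2=Y_1\rho$.*

*Proof.* By (9), $[X_1,Y_1]r=\varepsilon(Y_1P-PY_2)=0$. In an irreducible algebra, the first tensor factors of the values of $r$ span the whole space. This proves (a), and the dual case follows by transposition.

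Part (b) follows from (9) by induction on the degree of $g$. It shows that $(X-c)^m\otimes(X-c)^m$ commutes with $r$. So $(X-c)^m$ is an endomorphism of the double algebra. The same holds for $Y$, which proves (c).

Part (d) follows by substituting (9) into the definition of $\rho$. ∎

In particular, **on a simple algebra neither $X$ nor $Y$ has an eigenvector.**

**Lemma 8.** *An irreducible algebra $V$ with a spectral pair of type $(0,0)$ has no identity.*

*Proof.* We first show that $V$ is torsion-free over the polynomial ring $k[X,Y]$. If $g(X,Y)a=0$ with $g\neq0$, then $g(X_1,Y_2)\,r(a\otimes V)=0$ by (9). The space $V\otimes V$ is free over the domain $k(X_1)\otimes k(Y_2)$. So $r(a\otimes V)=0$, and $a=0$ by irreducibility.

It follows that $V^{\otimes n}$ is torsion-free over $k[X_1,\dots,X_n,Y_1,\dots,Y_n]$. The operator $\tau r_\beta\sigma$ is semilinear over this ring: it permutes the $X_i$ by $\tau\sigma$ and the $Y_i$ by $\tau\gamma\sigma$.

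By Dedekind's argument, a vanishing sum of semilinear maps into a torsion-free module splits according to the automorphisms involved. By (6), an identity therefore yields a nontrivial identity
$$\sum_\beta c_\beta\,\beta=0\tag{10}$$
among the bracketings of the single expression $a_1\circ_{\xi_1}\cdots\circ_{\xi_{n-1}}a_n$.

Define $\theta:B\to k$ by $\theta(R(u))=\operatorname{tr}u$. This is well defined: if $R(u)=0$, then $\operatorname{tr}(Bu)=0$, and density gives $b\in B$ with $bu=u$. By (2), $\theta(B^2)=0$.

Fix $j<n$ and $\eta\in V^*$. In $\beta$, the product labelled by $\xi_j$ has the form $(b_\beta a_j)\circ_{\xi_j}q_\beta$, where $b_\beta$ is a possibly empty product of left multiplications. For a suitable functional $\eta_\beta$,
$$\eta(\beta)=\eta_\beta\big((b_\beta a_j)\circ_{\xi_j}q_\beta\big)=-\xi_j\big(R(q_\beta\otimes\eta_\beta)\,b_\beta a_j\big).$$
None of $b_\beta,q_\beta,\eta_\beta$ involves $a_j$ or $\xi_j$. Hence $\sum c_\beta R(q_\beta\otimes\eta_\beta)b_\beta=0$. Applying $\theta$ gives $\sum c_\beta\eta_\beta(q_\beta)=0$, where the sum is over those $\beta$ for which $b_\beta$ is the empty product.

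Thus (10) remains valid under the following operation: keep only the $\beta$ with $j\notin\operatorname{im}\pi_\beta$, and delete "$a_j\circ_{\xi_j}$" from them. This deletion restricts $\pi_\beta$ to the remaining indices.

Call an ordering $s$ of $\{1,\dots,n-1\}$ *compatible* with $\beta$ if $i$ precedes $\pi_\beta(i)$ whenever $\pi_\beta(i)<n$. Deleting the letters in the order $s$ gives
$$\sum_{\beta\text{ compatible with }s}c_\beta=0.\tag{11}$$
If $\beta=\beta'\beta''$ with $m$ letters in $\beta'$, the lexicographically largest compatible ordering is $s_\beta=(s_{\beta''},s_{\beta'},m)$. By induction, $s_\beta$ determines $\beta$.

Among the $\beta$ with $c_\beta\ne0$, choose the one with the largest $s_\beta$. For $s=s_\beta$, it gives the only nonzero term in (11), a contradiction. ∎

**Lemma 9.** *Let $A$ be a Lie double algebra over any field, with an identity of degree $n$ and an injective spectral operator $X$ of type $1$. Then $\dim A/XA<n$.*

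*Proof.* Put $W=A/XA$, and filter $A^{\otimes n}$ by the powers of the ideal $(X_1,\dots,X_n)$. Since $X$ is injective, the associated graded space is $W^{\otimes n}[t_1,\dots,t_n]$.

The formula of Lemma 7(b) uses only the relations (9) for $X$. It shows that $r_{ij}$ lowers the filtration by at most one, and induces $\partial_{ij}\otimes P_{ij}$ on the graded space. These induced operators therefore satisfy (5). Now apply Lemma 2. ∎

**Lemma 10.** *Let $(X,Y)$ be a commuting spectral pair on $A$ with $\varepsilon=1$ and $\rho=0$.*

*(a) If $A$ is discrete and neither $X$ nor $Y$ has an eigenvector, then $A\cong\Delta(M)$, with $X$ acting as $t$.*

*(b) If $\operatorname{char}k=0$ and $A$ is linearly compact and free of finite rank over $k[[X]]$, then $A\cong(k[[t]],\partial)$.*

*Proof.* In case (a), put $C=k(X)$, $W=C\otimes_{k[X]}A$ and $C_2=C\otimes_kC$. In case (b), put $C=k[[X]]$, $W=A$ and $C_2=k[[X_1,X_2]]$.

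In both cases $A\otimes A$ embeds in $W\otimes W$. The latter is free over the domain $C_2$, and its quotient by $x$ is $W\otimes_CW$. The equation $\rho=0$ reads
$$xy\,r(a\otimes b)=\delta x(a\otimes b)-y(b\otimes a).\tag{12}$$

Reducing modulo $x$ gives $Yb\otimes a=b\otimes Ya$ in $W\otimes_CW$. Hence $Y=\psi(X)$ for some $\psi\in C$, and $\psi$ is nonconstant. Write $y=xh$, where $0\neq h\in C_2$ and $h\equiv\psi'\pmod x$. Cancelling $x$ in (12) gives
$$xh\,r(a\otimes b)=\delta\,a\otimes b-h(b\otimes a).\tag{13}$$

If $\delta=0$, we can cancel $h$ and conclude that $W\otimes_CW=0$, which is false. So $\delta=1$. Reducing (13) modulo $x$ gives $a\otimes b=\psi'\,b\otimes a$. Thus $W$ has rank one over $C$, and $\psi'=1$.

In characteristic zero, it follows that $\psi=X+c$. In case (a) this holds in every characteristic. Indeed, reducing (12) modulo $y$ shows in the same way that $X$ is a rational function of $Y$. So $\psi$ is fractional linear, and $\psi'=1$ forces $\psi=X+c$.

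Therefore $h=1$, and (13) becomes $xr=1-P$. Identifying $W$ with $C$, we get $r=\partial$. ∎

## 5. Proof of Theorem A

**Proposition 11.** *An irreducible algebra $V$ with an identity has a spectral pair $(X,Y)$ of type different from $(0,0)$. If neither $X$ nor $Y$ has an eigenvector, then $V\cong\Delta(M)$.*

*Proof.* If $E\ne k$, there is a spectral operator of type $0$. If $E=k$, Proposition 4 and Lemma 6 give one of type $1$. Applying the same argument to $Pr$, we obtain a spectral pair. By Lemma 8, its type is not $(0,0)$.

Now suppose there are no eigenvectors. Since $\Delta(M)$ equals its own opposite, we may assume that $\varepsilon=1$.

Extend scalars to $K=k(z)$, with $z$ an indeterminate. The identity persists, and $X-z$ is an injective spectral operator of type $1$ on $V\otimes K$. Its cokernel is $V\otimes_{k[X]}k(X)$. By Lemma 9, $V$ has finite rank over $k[X]$.

Since $Y$ commutes with $X$, there is a nonzero polynomial $g$ with $g(X,Y)=0$. Lemma 7(d) gives
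$$g(X_1,Y_2)\rho=\rho\,g(X_1,Y_1)=0.$$
The space $V$ is torsion-free over each of $k[X]$ and $k[Y]$, so $V\otimes V$ is torsion-free over $k[X_1,Y_2]$. Hence $\rho=0$, and Lemma 10(a) applies. ∎

*The equivalences.* Lemmas 1(c) and 7(c), together with Proposition 11, show that condition 1 implies condition 3. Clearly 3 implies 2. Condition 2 gives the identity $a\circ_\xi b+b\circ_\xi a=0$.

*Simplicity of $\Delta(M)$.* We extend the argument of [5]. Let $I\ne0$ be an ideal. Note that $b\otimes b\in I\otimes M+M\otimes I$ implies $b\in I$. For $a\in I$,
$$\partial(t^{2m+1}a\otimes a)=\sum_{i+j=2m}t^ia\otimes t^ja.$$
By induction on $m$, we get $t^ma\in I$. So $I$ is a submodule, and $M/I$ is a torsion module.

If $I\ne M$, there are $b\notin I$ and $c\in k$ with $(t-c)b\in I$. But $\partial((t-c)b\otimes b)=b\otimes b$, a contradiction.

*Isomorphisms.* The maps $g(t)\mapsto h(t)g(t+c)$ preserve $\partial$. Conversely, given an isomorphism $\Delta(M)\to\Delta(N)$, let $T$ be the operator on $M$ corresponding to multiplication by $t$ on $N$. Then
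$$(T_1-T_2)\partial=1-P=(t_1-t_2)\partial.$$
Apply this to $ta\otimes a$. It gives $(T-t)a\otimes a=a\otimes(T-t)a$ for all $a$, so $T-t$ is a scalar. After a translation of $t$, the isomorphism is therefore $k[t]$-linear. Hence it is multiplication by a rational function. ∎

## 6. Proofs of Theorems B and C

### Subalgebras of finite codimension

Let $A$ be simple, of either kind, and let $A_0$ be a proper subalgebra of finite codimension. By Lemma 1(c), $A_0\neq0$.

*Step 1: there is a spectral pair of type $(1,1)$.* For $a\in A_0$ and $\xi\in A_0^\perp$, the operator $R(a\otimes\xi)$ kills $A_0$, so it has finite rank. These operators are not all zero, since otherwise $A_0$ would be an ideal.

Apply Lemma 6 to $A$ or to its discrete dual, whose multiplication operators are the transposes of those of $A$. Doing the same for $Pr$ gives the required pair $(X,Y)$. By simplicity, every nonzero polynomial in $X$, or in $Y$, is injective on $A$.

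*Step 2: for every subalgebra $U$ of finite codimension, $U$ is stable under $X$ and $Y$, and $(\xi\otimes1)\rho=0$ for all $\xi\in U^\perp$.* For $a\in U$ and $\xi\in U^\perp$, the operator $T=R(a\otimes\xi)$ has finite rank. Therefore
$$\xi(Xa)=\operatorname{tr}\big(X[X,T]\big)=0.$$
Thus $XU\subset U$, and likewise $YU\subset U$. In particular, $\rho$ preserves $U\otimes U$.

Choose nonzero polynomials $g,h$ with $g(X)A\subset U$ and $h(Y)A\subset U$. For all $a,b\in A$,
$$g(X_2)h(Y_2)\,\rho(a\otimes b)=\rho\big(h(Y)a\otimes g(X)b\big)\in U\otimes U.$$
Apply $\xi\otimes1$ and cancel the injective operator $g(X)h(Y)$. This gives the assertion.

*Step 3: $\rho=0$.* Choose a common eigenvector $\xi\in A_0^\perp$ of the transposes of $X$ and $Y$. After subtracting constants, we may assume that $\xi X=\xi Y=0$. If $\xi(a)=0$ and $\xi(b)=1$, then
$$0=(\xi\otimes1)\rho(a\otimes b)=XY(a\circ_\xi b)-Ya.$$
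So $a=X(a\circ_\xi b)$. Hence $XA=\ker\xi$, and $X^mA$ is a subalgebra of codimension $m$.

By Lemma 7(b),
$$r(X^{2m}A\otimes A)\subset X^mA\otimes A+A\otimes X^mA.$$
It follows that $\bigcap_mX^mA$ is a proper ideal, so it is zero. Applying Step 2 to all the subalgebras $X^mA$ gives $\rho=0$.

### Proof of Theorem B

If $A$ is discrete, the preceding steps and Lemma 10(a) give $A\cong\Delta(M)$. Since $X$ is not surjective, $M\ne k(t)$.

Conversely, if $M\ne k(t)$, then $(t-c)M\ne M$ for some $c\in k$. The subspace $(t-c)M$ is a subalgebra of codimension one. ∎

### Proof of Theorem C

The algebra $k[[t]]$ satisfies $\partial(a\otimes a)=0$ and has the open subalgebra $tk[[t]]$. So condition 3 implies conditions 1 and 2.

Assume condition 2. Step 3 shows that $L$ is free of rank one over $k[[X]]$ and that $\rho=0$. Lemma 10(b) gives condition 3.

Assume condition 1, and write $L=V^*$. The algebra $V$ has no nonzero proper subalgebra. It is irreducible by Lemma 1, and it has an identity by Lemma 3. It is not isomorphic to any $\Delta(M)$, because every line in $\Delta(M)$ is a subalgebra.

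By Proposition 11, $V$ has a spectral pair in which one operator has an eigenvector. Passing to the opposite bracket and subtracting a constant if necessary, we may assume that $\ker X\ne0$. Then $X$ has type $1$.

The space $\bigcup_m\ker X^m$ is a subalgebra. Indeed, if $X^ma=X^mb=0$, then Lemma 7(b) shows that $X_1^{2m}$ and $X_2^{2m}$ both kill $r(a\otimes b)$. The space $XV$ is also a nonzero subalgebra. So $X$ is locally nilpotent and surjective on $V$.

Pass to the transposed spectral pair on $L$, and denote it again by $(X,Y)$. Now $X$ is injective and $L=\varprojlim L/X^mL$. By Lemma 9, $L$ is free of finite rank over $k[[X]]$.

The operator $Y$ is $k[[X]]$-linear. Its characteristic polynomial $g(X,Y)$ is monic in $Y$, and Lemma 7(d) gives $g(X_1,Y_2)\rho=0$.

The space $L\widehat\otimes L$ is a finite direct sum of copies of $L[[X_1]]$. The constant term $g(0,Y)$ is injective on $L$, because $L$ is simple. Considering the lowest power of $X_1$ shows that $g(X_1,Y_2)$ is injective. Hence $\rho=0$, and Lemma 10(b) completes the proof. ∎

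## 7. Proof of Theorem D

Let $\omega$ be the standard symplectic form on the span of $p_1,\dots,p_d,q_1,\dots,q_d$, with $\omega(p_i,q_j)=\delta_{ij}$. Van den Bergh [12] showed that the free associative algebra on these letters has a double Poisson bracket given on words by
$$r(a\otimes b)=\sum_{a=a'ua'',\ \ b=b'vb''}\omega(u,v)\;b'a''\otimes a'b'',$$
where $u$ and $v$ are letters. In particular, $r$ satisfies (1).

Let $K_d$ be the span of the alternating words
$$p_{i_0}q_{j_1}p_{i_1}\cdots q_{j_n}p_{i_n},$$
graded by $n$. It is a subalgebra, and $r$ has degree $-1$. So $r$ extends to the completion $\widehat K_d$. For $d=1$, summing geometric series shows that $p(qp)^n\mapsto(-t)^n$ is an isomorphism onto $\Delta(k[t])$.

For a word $w\in K_d$ of degree $n$,
$$r(p_i\otimes wq_jw)=\delta_{ij}\,w\otimes w+\cdots,\tag{14}$$
where each omitted term has one factor of degree less than $n$ and one factor of degree greater than $n$.

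*Simplicity.* Let $I\ne0$ be a graded ideal, and let $a\in I$ be a nonzero homogeneous element of least degree $n$. If $n>0$, then some $r(p_i\otimes a)$ is nonzero, because the components of bidegree $(0,n-1)$ determine $a$. All its tensor factors have degree less than $n$. This contradicts the minimality of $n$.

So $I$ contains a nonzero combination of the $p_i$. By (14) and induction on degree, $I$ contains every word.

For an arbitrary nonzero ideal of $K_d$, the top homogeneous components span a nonzero graded ideal. For a nonzero closed ideal of $\widehat K_d$, the lowest components do. In both cases this graded ideal is all of $K_d$, so the original ideal is the whole algebra.

*Non-isomorphism.* For a nonzero functional $\xi$, consider the bilinear form
$$(a,b)\mapsto(\xi\otimes\xi)\,r(a\otimes b).$$
Choose a word $w$ with $\xi(w)\neq0$. Take it of least possible degree in the case of $K_d$, and of greatest possible degree in the case of $\widehat K_d$.

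By (14), the form pairs $p_i$ with $wq_jw$ to give $\delta_{ij}\xi(w)^2$. It vanishes on all pairs $(p_i,p_j)$. So its rank is at least $2d$.

If $\xi$ is supported in degree zero, the form pairs only degree zero with degree one, and its rank is exactly $2d$. Thus the minimal rank, which is an isomorphism invariant, determines $d$.

*The case $d\ge2$.* The tensor $r(p_1\otimes p_1q_1p_2)=p_1\otimes p_2$ is not symmetric, whereas all values of $\partial$ are symmetric. So $K_d$ is not isomorphic to any $\Delta(M)$. By Theorems A and B, it has no identity and no proper subalgebra of finite codimension. The same holds for $\widehat K_d$, since it contains $K_d$ as a dense subalgebra. ∎

**Scope.** The identities treated here are tree-shaped, as ordinary multilinear polynomial identities are. Relations in which two brackets share both tensor factors, such as $r^2=0$, are not covered. We also do not classify the simple algebras that have no identity.
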